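\documentclass[prl,aps,twocolumn,amsmath,amssymb]{revtex4}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}
\title{Decay Law of Collisionally Induced Transport in a Trapped Lattice Gas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We calculate how a displaced atomic cloud returns to the center of a harmonic trap through an optical lattice. Within the semiclassical Boltzmann equation we prove upper and lower bounds on the decay time for every collisional rate, every temperature and every uniform bath obeying detailed balance. For contact collisions in a narrow band the bounds meet. The resulting law has no free parameter and holds uniformly from the insulating to the hydrodynamic regime. In the same limit we obtain the whole decay curve, also for a gas without a bath, where the radial motion absorbs the released energy. If the collision partners form a cloud no wider than that of the carriers, we prove that the decay cannot be exponential.
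\end{abstract}
\maketitle

A particle pushed through a perfect lattice performs Bloch oscillations and carries no steady current. Rare collisions interrupt the oscillations and let it drift, while frequent collisions slow it down again. Esaki and Tsu described this turnover with a single relaxation rate \cite{ET}. Ott {\it et al.}\ observed both sides of it by displacing a trapped cloud in an optical lattice and measuring the decay time $\tau$ of its center of mass \cite{Ott}. They compared $\tau$ with the formula for a uniform force, using a fitted prefactor. The adaptation to a trap remained open, and so did the validity of the formula for inter-particle collisions, especially without a bath. They also argued that $\tau$ is inversely proportional to the bandwidth $\Delta$.

The uniform force has since been studied in detail. The Esaki-Tsu shape was recovered from microscopic bath models \cite{Ponomarev,Bruderer} and tested numerically beyond the relaxation-time approximation \cite{Kolovsky}, and a steady drift was established rigorously at weak coupling \cite{DFS}. Inhomogeneous systems have been treated with moment equations \cite{Orso} and with formal expansions of relaxation-time models. These expansions assume that collisions are comparable in frequency to the Bloch oscillations \cite{Bonilla} or much more frequent \cite{Mandt}. Rigorous estimates for all values of the friction exist for Langevin dynamics \cite{HP,Cao}. To our knowledge, none of these results determines the decay of a trapped lattice gas across the turnover.

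In this work we determine it from the binary collision integral. Let $d$ be the lattice period, $\sigma$ the rms size of the cloud, and $\omega=k_BTd/\hbar\sigma$ the rms Bloch frequency. For a uniform bath with collisional rate $\gamma$ and a displacement $x_d$ we prove
\begin{equation}\label{law}
\tau\simeq 8\left(\frac{k_BT}{\Delta}\right)^2
\left[\frac{\gamma}{\omega^2}+\frac{1+x_d^2/3\sigma^2}{\gamma}\right].
\end{equation}
The relative error vanishes with $\Delta/k_BT$, uniformly over $0<\gamma<\infty$. We first bound $\tau$ at any temperature and for any collision kernel. We then derive Eq.\,(\ref{law}) and the full decay curve, with and without a bath, and finally examine the long time tail.

Our model is a non-degenerate gas in a single band $-(\Delta/2)\cos k$, with $k\in[-\pi,\pi)$. It is harmonically trapped along the lattice and uniform in the two radial directions. We take the Boltzmann equation as given, which requires $\hbar\omega,\hbar\gamma\ll\Delta$. Lengths are measured in units of $\sigma$ and energies in units of $k_BT$. We write $z=\Delta/2k_BT$ and $c=\cos k$. The axial energy is $E=x^2/2-zc$ and the radial energy is $\epsilon$.

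Brackets denote averages and scalar products with the normalized equilibrium weight $e^{-E-\epsilon}dx\,dk\,d\epsilon$. In particular $\av{c}=z\av{\sin^2k}=I_1/I_0$, where $I_n=I_n(z)$ are modified Bessel functions. We put $\delta c=c-\av{c}$. The relative deviation $h(x,k,\epsilon,t)$ from equilibrium obeys
\begin{equation}\label{boltz}
\begin{split}
&\partial_th+Ah=-\gamma g(x)Lh,\\
&A=\omega\,(z\sin k\,\partial_x-x\,\partial_k).
\end{split}
\end{equation}
The streaming operator $A$ is skew-adjoint and changes sign under $k\to-k$. The density profile $g$ of the collision partners is smooth, positive and bounded. The collision operator $L$ acts on $(k,\epsilon)$. It is bounded, self-adjoint, non-negative and invariant under $k\to-k$, and $L1=0$.

We distinguish two cases. In a {\it bath}, $-L$ generates jumps obeying detailed balance, and Eq.\,(\ref{boltz}) holds for any displacement. The initial value is $h(0)=e^{xx_d-x_d^2/2}-1$, or $x_dx$ in linear response. In a {\it closed gas}, such as a pure bosonic sample, $g=e^{-x^2/2}$ and we work in linear response. The center of mass is $X(t)=\av{x,h(t)}$, and we define
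\[
\tau=\lim_{\eta\to0^+}\frac1{x_d}\int_0^\infty e^{-\eta t}X(t)\,dt .
\]
For an exponential decay this is the usual time constant. All statements about $\tau$ hold for both the upper and the lower limit.

Our first result fixes the dependence on the collisional rate between two curves of the Esaki-Tsu form.

{\it (A) For any uniform bath ($g=1$) and all $z,\gamma>0$, the decay time in linear response satisfies}
\begin{equation}\label{bounds}
\begin{split}
\tau&\ge\frac{\gamma}{z^2\omega^2\av{\sin k,L^{-1}\sin k}}
+\frac{e^{-z}}{\gamma\,zI_0^2B},\\
\tau&\le\frac{\gamma\av{\sin k,L\sin k}}{\omega^2\av{c}^2}
+\frac{\av{\delta c,L^{-1}\delta c}}{\gamma\av{c}^2},
\end{split}
\end{equation}
{\it where $B=-\av{c,Le^{-zc}}\ge0$.}

Thus every bath gives an insulator as $\gamma\to0$, and no choice of $\gamma$ brings $\tau$ below twice the geometric mean of the two terms in the first line. As an example, take the relaxation-time operator $Lu=u-\av{u}$ and $z=0.226$, the value in the rate scan of Ref.\,\cite{Ott}. Then (\ref{bounds}) gives
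\[
39\,\gamma/\omega^2+31/\gamma\le\tau\le40\,\gamma/\omega^2+39/\gamma .
\]

The proof uses a pair of dual variational principles of the type known from convection-diffusion problems \cite{FP}. Let $F$ be a function of $x$, let $S=\eta+\gamma gL$, and put $Q_\eta(F)=\av{F,(S+A)^{-1}F}$. In linear response $\tau$ is the limit of $Q_\eta(x)$. For all $u$ even in $k$ and $w$ odd in $k$, both in the domain of $A$,
\begin{align}
Q_\eta&\ge2\av{F,u}-\av{u,Su}-\av{Au,S^{-1}Au},\label{low}\\
Q_\eta&\le\av{w,Sw}+\av{F-Aw,S^{-1}(F-Aw)}.\label{up}
\end{align}
To see this, split $(S+A)^{-1}F$ into even and odd parts $f_\pm$. They obey $Sf_++Af_-=F$ and $Sf_-+Af_+=0$. Hence
\begin{align*}
Q_\eta&=\av{f_+,Sf_+}+\av{f_-,Sf_-},\\
\av{F,u}&=\av{u,Sf_+}-\av{Au,f_-},\\
Q_\eta&=\av{F-Aw,f_+}+\av{w,Sf_-}.
\end{align*}
The Cauchy-Schwarz inequality, applied to the last two lines and combined with the first, gives (\ref{low}) and (\ref{up}).

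Now set $F=x$. The choice $w=-\sin k/(\omega\av{c})$ has $F-Aw=-x\,\delta c/\av{c}$ and yields the upper bound in (\ref{bounds}).

For the lower bound take $u=\beta x+u_*$, with $u_*={\rm sgn}(x)\,G(E)$ and $G(y)=0$ for $y\le z$. A similar trial function was used in Ref.\,\cite{HP}. Orbits with $E>z$ are the localized ones and never cross $x=0$, so $Au_*=0$. Since also $Lx=0$, the two parts of $u$ contribute additively to (\ref{low}) as $\eta\to0$. Optimizing $\beta$ gives the term proportional to $\gamma$. For $u_*$ we have
\begin{align}
\av{x,u_*}&=\frac{\sqrt{2/\pi}}{I_0}\int_z^\infty G'(y)\,e^{-y}dy,\label{num}\\
\av{u_*,Lu_*}&\le zB\int_z^\infty\frac{G'(y)^2e^{-y}}{\sqrt{\pi(y-z)}}\,dy.\label{den}
\end{align}
Equation (\ref{num}) follows from $x\,dx=dE$ and an integration by parts.

To obtain (\ref{den}), note that on functions of $k$ detailed balance gives $\av{f,Lf}=\frac12\int[f(k)-f(k')]^2dW(k,k')$, with a symmetric positive measure $W$. Put $Y=x^2/2$ and $c'=\cos k'$. Then
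\begin{multline*}
[G(Y-zc)-G(Y-zc')]^2\\
\le z^2(c'-c)\int_c^{c'}G'(Y-zb)^2\,db .
\end{multline*}
The variable $Y$ has density $e^{-Y}/\sqrt{\pi Y}$. At $Y=y+zb$ this is at most $e^{-zb}e^{-y}/\sqrt{\pi(y-z)}$. The integrals over $b$ and $W$ then produce the factor $zB$. Choosing $G'=\kappa\sqrt{y-z}$ and optimizing $\kappa$ gives the term proportional to $1/\gamma$. This proves (A).

We next turn to the actual collisions between atoms. A carrier of mass $m$ meets a partner of mass $M$, whose band has a parameter $z_2\le z$. In the closed gas $M=m$ and $z_2=z$. For an on-site contact interaction the matrix element is constant, and so is the density of states of the two-dimensional radial motion. The golden rule therefore prescribes the following process.

At the rate $\gamma g(x)$, a partner is drawn from local equilibrium. The final quasimomentum $k'$ and the final direction of the relative radial velocity are drawn uniformly. The total radial momentum is conserved, and so is $k+k_2$ modulo $2\pi$, which includes umklapp events. The change in band energy is paid by the relative radial energy $\epsilon_r$. The collision takes place ($\chi=1$) if $\epsilon_r$ suffices, and otherwise $\chi=0$. Thus
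\begin{equation}\label{coll}
Lu=\begin{cases}
\overline{\chi\,(u-u')}&\text{bath},\\
\overline{\chi\,(u+u_2-u'-u_2')}&\text{closed gas},
\end{cases}
\end{equation}
where the bar averages over the partner and the outcome. The null space consists of the constants for a bath and is spanned by $1$ and $\epsilon-zc$ for the closed gas. For small $z$, the rest of the spectrum lies above a positive constant independent of $z$; the proof is in note \cite{gap}. From now on $L^{-1}$ is the inverse on the complement of the null space, extended by zero.

Let $f$ be a linear combination of $\sin k$, $\cos k$, $\epsilon\sin k$ and $\epsilon\cos k$. At $z=0$ we have $\chi=1$, and each of $k_2,k',k_2'$ is uniform and independent of $k$ and of the radial variables. All terms in (\ref{coll}) except the first then average to zero, so $Lf=f$.

For small $z$, the distribution of $k_2$ changes by $O(z)$, and $\chi=0$ has probability $O(z)$ \cite{gap}. The final radial energies depend continuously on $z$ and exceed the initial total by at most $4z$. Dominated convergence gives $\|Lf-f\|\to0$. Together with the gap this implies
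\begin{equation}\label{eig}
\av{f,L^{\pm1}f}=\av{f^2}+o(1).
\end{equation}
The error is $O(z)$ if $f$ does not depend on $\epsilon$, and likewise $B=z/2+O(z^2)$. Both bounds in (\ref{bounds}) therefore equal $\tau_0[1+O(z)]$, uniformly in $\gamma$, with
\[
\tau_0=\frac2{z^2}\left(\frac\gamma{\omega^2}+\frac1\gamma\right).
\]
This proves Eq.\,(\ref{law}) in linear response.

To describe finite displacements, inhomogeneous baths and the closed gas, we introduce a local resistivity
\[
r(x)=q\,g(x)+(1-q)\frac{x^2}{g(x)},\qquad q=\frac{\gamma^2}{\gamma^2+\omega^2}.
\]
Let the relative deviations $\alpha(x,t)$ of the density and $\theta(x,t)$ of the temperature solve
\begin{equation}\label{diff}
\begin{aligned}
\partial_t\alpha&=(x-\partial_x)j_0,& rj_0&=x\theta-\partial_x\alpha,\\
\partial_t\theta&=(x-\partial_x)j_1-xj_0,\quad& rj_1&=-\partial_x\theta,
\end{aligned}
\end{equation}
with $\alpha(0)=h(0)$, $\theta(0)=0$ and no flux at infinity \cite{core}. For a bath, set $\theta=0$ and drop the second line. Put $X_0(t)=\av{x,\alpha(t)}$.

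{\it (B) Consider the collisions (\ref{coll}) with fixed $g$, $x_d$ and $M/m$, and let $z\to0$. Then $X(\tau_0t)-X_0(t)\to0$, uniformly for $0<\gamma/\omega<\infty$ and for $t$ in bounded intervals. For a uniform bath, the ratio of the two sides of Eq.\,(\ref{law}) tends to one, again uniformly in $\gamma/\omega$.}

Since $q$ lies in a compact interval, it suffices to treat sequences with $z\to0$ along which $q$ converges in $[0,1]$. We combine the fields into $U=\alpha+\theta(\epsilon-1)$ and trial currents into $J=J_0(x)+J_1(x)(\epsilon-1)$. The derivative at fixed energy, $\nabla=\partial_x-x\partial_\epsilon$, has on such functions the adjoint
\[
\nabla^*J=(x-\partial_x)J_0+[(x-\partial_x)J_1-xJ_0](\epsilon-1).
\]
For a bath all terms containing $\epsilon-1$ are omitted. Equation (\ref{diff}) reads $\partial_tU=-\nabla^*r^{-1}\nabla U$. For $U(0)=F$, the Laplace transform of $\av{F,U(t)}$ at $p>0$ is
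\begin{equation}\label{limit}
\begin{split}
Q^0_p&=\sup_U\left[2\av{F,U}-p\av{U^2}-\av{(\nabla U)^2/r}\right]\\
&=\inf_J\left[\av{rJ^2}+\|F-\nabla^*J\|^2/p\right].
\end{split}
\end{equation}
Here $J$ may be restricted to smooth currents of compact support in $x$. Similarly, $U=a(x)+\theta(x)(x^2/2+\epsilon)$ may be restricted to smooth $a',\theta'$ with compact support away from $x=0$ \cite{core}. We now convert each such $U$ and $J$ into a trial function for the Boltzmann equation, at $\eta=p/\tau_0$.

Given $U$, let $\lambda=qg/r$. Split $a=a_1+a_2$ and $\theta=\theta_1+\theta_2$ with $a_1'=\lambda a'$ and $\theta_1'=\lambda\theta'$. Label each localized orbit by $\bar x={\rm sgn}(x)\sqrt{2E}$, and put $\bar x=0$ on the other orbits. Define
\[
u=a_1(x)+a_2(\bar x)+[\theta_1(x)+\theta_2(\bar x)](E+\epsilon).
\]
The terms with index 1 are annihilated exactly by $L$, and those with index 2 exactly by $A$. This makes the estimates uniform in $\gamma$.

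Near the support of $a'$ and $\theta'$ we have $\bar x=x-zc/x+O(z^2)$. Therefore $u\to U$ and
\begin{align*}
Au&=z\omega\lambda\sin k\,[\nabla U+O(z)],\\
Lu&=-zL\left[(1-\lambda)\frac cx\nabla U+(1-q)\,O(z)\right].
\end{align*}
The remainders have compact support in $x$ and are at most linear in $\epsilon$. We use (\ref{eig}), the bound $S^{-1}\le(\gamma gL)^{-1}$ on odd functions, and the identities
\[
q\tau_0=\frac{2\gamma}{z^2\omega^2},\qquad(1-q)\tau_0=\frac2{z^2\gamma}.
\]
They give
\begin{align*}
\tau_0\av{Au,S^{-1}Au}&\le\av{\lambda(\nabla U)^2/r}+o(1),\\
\tau_0\av{u,\gamma gLu}&=\av{(1-\lambda)(\nabla U)^2/r}+o(1).
\end{align*}
Inserting $\tau_0u$ into (\ref{low}) and taking the supremum over $U$, we find $\liminf Q_\eta/\tau_0\ge Q^0_p$.

Given $J$, take $w=-2J\sin k/(z\omega)$. Then
\[
Aw=(2/z)\,xcJ-2\sin^2k\,\partial_xJ .
\]
Since $\omega\tau_0\ge4/z^2$, the term $\eta\av{w^2}/\tau_0$ is $O(z^2)$. By (\ref{eig}), $\av{w,Sw}/\tau_0=q\av{gJ^2}+o(1)$.

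At fixed $x$, the scalar product of $Aw$ with $1$ tends to $(x-\partial_x)J_0$. Its scalar product with $\epsilon-1-z\,\delta c$ tends to $(x-\partial_x)J_1-xJ_0$. The component of $F-Aw$ in the null space of $L$ thus tends to $F-\nabla^*J$, and on it $S^{-1}=\tau_0/p$. The remaining component is that of $-(2/z)[xcJ+O(z)]$. By (\ref{eig}) it contributes at most $\tau_0[(1-q)\av{x^2J^2/g}+o(1)]$ to (\ref{up}). The three contributions add up to the second line of (\ref{limit}), so $\limsup Q_\eta/\tau_0\le Q^0_p$.

We have shown that $Q_{p/\tau_0}/\tau_0\to Q_p^0$. The same classes of trial functions show that $Q^0_p$ is continuous in $q$ on $[0,1]$.

To return to the time domain, we use the fact that a contraction semigroup has a unitary dilation \cite{Nagy}. For $h(0)=F$ we can thus write $\av{F,h(\tau_0t)}=\int\cos(\Omega t)\,d\rho(\Omega)$, with a symmetric positive measure of mass $\av{F^2}$. The same holds for Eq.\,(\ref{diff}). The Laplace transforms $\int p\,(p^2+\Omega^2)^{-1}d\rho$ determine these measures. As the transforms converge and the masses are equal, the measures converge weakly, and their cosine transforms converge uniformly on bounded intervals. Finally, $\av{x,h(t)}$ is a symmetric bilinear form in $x$ and $F$, because $k\to-k$ turns the evolution into its adjoint. Polarization gives the first claim of (B).

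For the second claim we let $\eta\to0$ before $z\to0$. Let $F$ be a linear combination of $x$ and $h(0)$. Then $F=(x-\partial_x)J$, where $J$ is the same combination of $1$ and
\[
J_d=\int_0^{x_d}e^{xy-y^2/2}dy .
\]
The lower estimate above, with $p=0$, gives $\sup_\alpha[2\av{J\alpha'}-\av{\alpha'^2/r}]=\av{rJ^2}$. For the upper estimate take $w=-J\sin k/(\omega\av{c})$. The null component of $F-Aw$ now vanishes exactly. Since $J$, $J'$ and $xJ$ are square integrable, the other terms are estimated as before and give the same value. By polarization,
\[
x_d\tau/\tau_0\to\av{rJ_d}=x_d\left[q+(1-q)(1+x_d^2/3)\right].
\]
This is Eq.\,(\ref{law}), and (B) is proved.

Equation (\ref{diff}) explains why a pure bosonic sample behaves like a cloud in a bath. In linear response and for the same $g$, both limiting curves start with the decay rate
\[
\frac{\av{1/r}}{\tau_0}=\frac{z^2\omega^2}{2}
\left\langle\frac{\gamma g}{\gamma^2g^2+\omega^2x^2}\right\rangle ,
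\]
which is set by the thermal average of the local Esaki-Tsu mobility. In the closed gas, the work $-xj_0$ done by the trap is stored in the radial motion and conducted by $j_1$. This confirms the role of the radial degrees of freedom suggested in Ref.\,\cite{Ott}. The heating slows the decay in the sense that $Q_p^0$ is at least as large as in the bath, since the supremum in (\ref{limit}) runs over a larger space. Coupled particle and heat currents of this kind were found for frequent collisions in Ref.\,\cite{Mandt}. Equation (\ref{diff}) also covers rare collisions.

At long times the density profile becomes decisive, because atoms in the wings are localized and seldom find a partner. The next statement needs no narrow band.

{\it (C) Let $g\le e^{-x^2/2}$. For any $L$ and any $z,\gamma>0$ there is a $C>0$ such that, in linear response and for small $\eta$,}
\begin{equation}\label{tail}
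\frac1{x_d}\int_0^\infty e^{-\eta t}X(t)\,dt\ge C\,[\ln(\gamma/\eta)]^{3/2}.
\end{equation}
{\it In particular, $X(t)$ is not $O(1/t)$.}

To prove it we use $u_*$ alone in (\ref{low}). The operator $L$ is at most $\|L\|$ times the relaxation-time operator. In the derivation of (\ref{den}), the profile adds a factor $e^{-Y}\le e^{z-y}$. Hence
\[
\av{u_*,gLu_*}\le C_1\int_z^\infty\frac{G'(y)^2e^{-2y}}{\sqrt{y-z}}\,dy .
\]
Take $G'=\kappa e^y\sqrt{y-z}$ for $z<y<R$ and $G'=0$ otherwise. For a small fixed $\kappa$, Eq.\,(\ref{num}) gives
\[
2\av{x,u_*}-\gamma\av{u_*,gLu_*}\ge C_2(R-z)^{3/2}.
\]
With $R=\frac13\ln(\gamma/\eta)$, the remaining term $\eta\av{u_*^2}\le\eta\kappa^2Re^{2R}$ tends to zero, and (\ref{tail}) follows. If $X$ were $O(1/t)$, the left side of (\ref{tail}) would grow at most like $\ln(\gamma/\eta)$. This proves (C).

The hypothesis holds for the closed gas, and for a bath in equilibrium in a trap of the same spring constant. There an exponential fit can describe only a finite time window, and Eq.\,(\ref{diff}) is the appropriate prediction.

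We can now compare with the published measurements \cite{Ott}. For $^{40}$K at a lattice height $s=3$, the bandwidth is $\Delta/k_B\approx158\,$nK. With $T=300\,$nK, $d=415\,$nm and a trap frequency of $24\,$Hz, we have $z\approx0.26$, $\sigma\approx52\,\mu$m and $\omega\approx310\,$s$^{-1}$. Interpolating the quoted collisional rates to $10^5$ bosons gives $\gamma\approx180\,$s$^{-1}$. For $x_d=35\,\mu$m, Eq.\,(\ref{law}) yields $\tau\approx240\,$ms with no adjustable parameter. The measured value is $260\pm30\,$ms.

This agreement is closer than the comparison warrants. The experiment fitted an exponential, its boson cloud was inhomogeneous in all directions, and Fermi statistics and higher bands were not entirely negligible.

The dependence on the lattice height offers a second test. By (B), at fixed $\gamma$, temperature and trap, the limiting decay curve depends on the bandwidth only through $\tau_0\propto\Delta^{-2}$. For a uniform force and a bath, this power is known from the thermal factor $I_1/I_0$ \cite{Kolovsky}. Here it is established for the trapped closed gas, on which the measurement was made. With $\Delta\propto e^{-s/3.8}$ \cite{Ott}, the decay time should grow as $e^{s/1.9}$, rather than $e^{s/3.8}$. The data set shown in Ref.\,\cite{Ott} gives $1.6$ for this constant, although other sets ranged from $1.5$ to $4.5$.

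In conclusion, collisionally induced transport in a narrow band is limited by two resistances in series. One opposes diffusion in space and grows with the collisional rate. The other opposes diffusion between localized orbits and falls with it. We have derived their sum from the binary collision integral, uniformly in the collisional rate and with or without a bath. At any temperature the same two mechanisms bound the decay time from both sides. Quantum degeneracy, a radially varying density and large displacements of a closed gas remain to be treated. A bath held in a box potential would allow a direct test of Eq.\,(\ref{law}), including the predicted minimum at $\gamma=\omega\sqrt{1+x_d^2/3\sigma^2}$.

\begin{thebibliography}{99}
\bibitem{gap} Call a shell the set of pair states with given total quasimomentum, radial momentum and energy. Let $\nu$ be the probability that $\chi=1$ on it. Put $\tilde u=u$ for a bath and $\tilde u=(u+u_2)/\sqrt2$ for the closed gas. Then $\av{u,Lu}={\mathbb E}[\nu\,{\rm Var}(\tilde u|{\rm shell})]$, where ${\mathbb E}$ is the equilibrium average over the pair. If $\epsilon_r>4z$, then $\nu=1$. Fixing $k$ and $k_2$ as well can only lower the mean variance, and leaves just the direction $\phi$ of the relative velocity. Hence
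\[
\av{u,Lu}\ge{\mathbb E}[1_{\epsilon_r>4z}{\rm Var}_\phi\,\tilde u].
\]

Without the indicator, this is the quadratic form of two-dimensional Maxwell molecules, which we diagonalize by the classical polynomial method of Wang Chang and Uhlenbeck. In complex notation, a rotation by $\phi$ sends the radial velocity $v$ to $\zeta v+(1-\zeta)v_2$, with $\zeta=(m+Me^{i\phi})/(m+M)$. Averaging maps $\epsilon^n$ to a polynomial with leading coefficient $\overline{|\zeta|^{2n}}$, so the Laguerre polynomials are eigenfunctions. For a bath, the eigenvalues with $n\ge1$ are $1-\overline{|\zeta|^{2n}}\ge2mM/(m+M)^2$.

For the closed gas, split $u$ into its average over $k$ and a remainder. Cross terms vanish on averaging over $k$ and $k_2$, and the remainder behaves as in a bath with $M=m$. The average has eigenvalues $1-2\,\overline{\cos^{2n}(\phi/2)}$ for $n\ge1$. These vanish for $n=1$ and are at least $1/4$ for $n\ge2$. We can thus write $u=f(k)+\theta(\epsilon-zc)+u_\perp$, with $\theta=0$ for a bath, such that ${\mathbb E}\,{\rm Var}_\phi\tilde u\ge C_3\|u_\perp\|^2$.

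The density of $v_2$ is at most $M/2\pi$. For each $v$, the event $\epsilon_r\le4z$ therefore has probability at most $4z(1+M/m)$. Restoring the indicator costs at most $8z(1+M/m)\|u_\perp\|^2$. For small $z$ it follows that $\|u_\perp\|^2\le C_4\av{u,Lu}$. Since $\|L\|\le2$, also $\av{f,Lf}\le C_5\av{u,Lu}$.

Finally, $\epsilon_r>4z$ has probability $e^{-4z}$, and the weight of $(k,k_2)$ is at least $e^{-4z}$ times the uniform one. Under the uniform weight, $k,k_2,k',k_2'$ are pairwise independent. The equilibrium variance of $f$ is at most $e^z$ times its uniform variance. Thus $\av{f,Lf}\ge e^{-9z}{\rm Var}f$. The squared distance of $u$ from the stated null space is therefore at most a constant times $\av{u,Lu}$.
\bibitem{core} Define $\nabla^*$ as the closure of its action on smooth currents of compact support, with the squared norm $\av{rJ^2}$ for currents. Its adjoint is $r^{-1}\nabla$, acting on all locally absolutely continuous $U$ for which $\av{U^2}+\av{(\nabla U)^2/r}$ is finite. The self-adjoint operator $\nabla^*r^{-1}\nabla$ defines Eq.\,(\ref{diff}), also for $q=0$ and $q=1$. Both extrema in (\ref{limit}) are attained at $U=(p+\nabla^*r^{-1}\nabla)^{-1}F$ and $J=\nabla U/r$. The restriction on $J$ is allowed by construction.

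For $U$, freeze $a$ and $\theta$ beyond $x=\pm n$. The squared norm of each new tail is at most a constant times $e^{-n^2/2}(\alpha^2+\theta^2)(\pm n)$. This tends to zero along a sequence of $n$, because $\av{U^2}<\infty$. The gradient changes only by the removal of its tails. On $[-n,n]$, approximate $a'$ and $\theta'$ in $L^2(dx/r)$ by smooth functions of compact support away from $0$. Since $r$ is bounded there, $a$ and $\theta$ converge uniformly.
\end{thebibliography}

\end{document}
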